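\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hm}{\widehat{\mathfrak m}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fG}{\mathfrak G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Special Lie algebras without finite-dimensional models}
\author{Claude}
\date{Autonomous unpublished manuscript}

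\begin{abstract}
We prove that Kemer's representability theorem fails for special Lie algebras. More precisely, over every field of characteristic zero we construct a Lie subalgebra of an associative PI-algebra that is not PI-equivalent to the Grassmann envelope of any finite-dimensional Lie superalgebra, even over an extension field. The construction uses the corner entries of a triangular model with three diagonal blocks. It also gives a counterexample for Jordan algebras.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of polynomial identities in characteristic zero rests on a passage to finite dimension. Let $E=E_0\oplus E_1$ be the infinite-dimensional Grassmann algebra. The Grassmann envelope of a superalgebra $A=A_0\oplus A_1$ is
\[
   G(A)=(A_0\otimes E_0)\oplus(A_1\otimes E_1).
\]
Kemer's representability theorem \cite{Kemer} states that every associative PI-algebra is PI-equivalent to, that is, has the same identities as, the Grassmann envelope of a finite-dimensional superalgebra. Aljadeff and Kanel-Belov \cite{AB} extended it to algebras graded by a finite group, and Karasik \cite{Karasik} to actions of semisimple Hopf algebras. In these extensions the superalgebra is finite-dimensional over an extension of the ground field, and we allow the same freedom.

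A Lie algebra is called \emph{special} if it embeds in an associative PI-algebra. The Grassmann envelope of a finite-dimensional Lie superalgebra is special, by Ado's theorem for superalgebras \cite{Kac}. Special Lie algebras are therefore the natural setting for a Lie version of Kemer's theorem.

Several parts of Kemer's theory are known in this setting. Iltyakov \cite{Iltyakov} proved that the identities of a finite-dimensional Lie algebra have a finite basis. Vais \cite{Vais} proved that every special Lie algebra is PI-equivalent to the Grassmann envelope of a \emph{finitely generated} Lie superalgebra; see also \cite{Zaicev} and the comparison with Kemer's theorem in \cite[Section~2]{RZ}. These results leave open whether ``finitely generated'' can be replaced by ``finite-dimensional'', and we know of no earlier answer.

Our main result gives a negative answer.

\begin{theorem}\label{thm:main}
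Let $F$ be a field of characteristic zero. There exists a special Lie algebra $\fL$ over $F$ such that
\[
   \Id(\fL)\neq\Id(G(\fG))
\]
for every field extension $K$ of $F$ and every finite-dimensional Lie superalgebra $\fG$ over $K$.
\end{theorem}

Here and below, $\Id$ denotes the ideal of identities with coefficients in $F$. For finitely generated Jordan algebras, Kemer's theory was developed by Vais and Zelmanov \cite{VZ}. Without finite generation, we obtain the following.

\begin{theorem}\label{thm:jordan}
Let $F$ be a field of characteristic zero. There exists a solvable Jordan algebra $J$ over $F$, which is a homomorphic image of a Jordan subalgebra of an associative PI-algebra, such that $\Id(J)\neq\Id(G(\mathfrak J))$ for every Jordan superalgebra $\mathfrak J$ that is finite-dimensional over an extension of $F$.
\end{theorem}

Cota, Matos and Quintino \cite{CMQ} determine the identities of a fundamental algebra of quadratic codimension growth from evaluations with at most two radical entries, which they detect in small algebras of triangular matrices. One of their detectors is
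\[
   A_5=Fe_{22}+Fe_{12}+Fe_{13}+Fe_{23},
\]
in which the product of two radical entries falls in a corner annihilated by the semisimple part. Our models have a similar block triangular shape, with a Lie algebra in the middle block. Since that block does not act on the corner, a condition on corner values that is stable under substitutions defines an ideal of identities.

The main step is to arrange that the corner values are differential $1$-forms. Exact forms are stable under substitutions, although not under multiplication by functions. This phenomenon is familiar from modules over Lie algebras of vector fields \cite{Rudakov}. We impose a condition on the primitive of an exact form, and integration produces identities with coefficients $1/(k+1)$. In finite dimension these numbers would satisfy a linear recurrence, which is impossible.

Section~2 collects the facts that we need on weak identities. Section~3 describes the triangular model and computes some of its corner values. In Section~4 we construct an ideal of weak identities that has no finite-dimensional model. The last section transfers this ideal to Lie and Jordan algebras and proves both theorems.

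\section{Weak identities and finite-dimensional models}

From now on $F$ has characteristic zero, and unadorned tensor products are ordinary, ungraded tensor products over $F$. Let $R=F\langle X\rangle$ be the free unital associative algebra on a countable set $X$, and let $L\subseteq R$ be the free Lie algebra on $X$. For $g=g(x_1,\ldots,x_n)\in R$ and $u\in L$ we put
\[
   g*u=g(\ad x_1,\ldots,\ad x_n)(u)\in L.
\]

\subsection{Weak $T$-ideals}

A \emph{Lie substitution} is a unital endomorphism of $R$ that maps $X$ into $L$. A two-sided ideal of $R$ that is stable under all Lie substitutions is a \emph{weak $T$-ideal}. These are the ideals of identities of representations of Lie algebras in the sense of Razmyslov \cite{Razmyslov}; see also \cite{Drensky}. We shall use two classical theorems.

\begin{theorem}[\cite{Regev}]\label{thm:regev}
The tensor product of two associative PI-algebras is a PI-algebra.
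\end{theorem}

\begin{theorem}[\cite{Cohn}]\label{thm:cohn}
Every right ideal of $R$ is a free right $R$-module.
\end{theorem}

Since free modules are flat, for any two ideals $I'$ and $I$ of $R$ multiplication is an isomorphism
\begin{equation}\label{eq:flat}
   I'\otimes_R I\cong I'I.
\end{equation}
This allows us to evaluate the two factors of $I'I$ independently, as in Lewin's theorem on block triangular matrices \cite{Lewin}.

\subsection{Finite-dimensional models}

Let $V$ be a finite-dimensional vector space over an extension $K$ of $F$. Let $\Sigma$ be a finite family of elements of $\End_KV$, each of which is declared even or odd. A \emph{$\Sigma$-evaluation} sends each variable $x$ to an element $\alpha_x\otimes\theta_x$ of $\End_KV\otimes E$, where $\alpha_x\in\Sigma$ and $\theta_x$ is a Grassmann monomial of the same parity. The value of a multilinear polynomial $g(x_1,\ldots,x_n)\in R$ then has the form
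\begin{equation}\label{eq:value}
   \overline g\otimes\theta_{x_1}\cdots\theta_{x_n},
\end{equation}
where $\overline g\in\End_KV$ depends only on the chosen members $\alpha_{x_i}$ of $\Sigma$.

\begin{definition}
A weak $T$-ideal $\cQ$ \emph{has a finite-dimensional model} if there exist $V$ and $\Sigma$ as above and a subspace $V'\subseteq V$ with the following property: a multilinear $g\in R$ belongs to $\cQ$ if and only if $\overline gV'=\{0\}$ for all $\Sigma$-evaluations.
\end{definition}

\begin{lemma}\label{lem:model}
Let $\cQ$ be a weak $T$-ideal, $\fL$ a Lie algebra and $h\in L$ a multilinear polynomial. Suppose that, for every multilinear $g\in R$ having no variable in common with $h$,
\[
   g\in\cQ\iff g*h\in\Id(\fL).
\]
If $\Id(\fL)=\Id(G(\fG))$ for a finite-dimensional Lie superalgebra $\fG$ over $K$, then $\cQ$ has a finite-dimensional model.
\end{lemma}

\begin{proof}
Fix a homogeneous $K$-basis of $\fG$. Multilinear identities of $G(\fG)$ can be tested on the elements $e\otimes\theta$, where $e$ is a basis element and $\theta$ is a monomial of the same parity. We may choose these monomials to have nonzero product. Moreover, $\ad(e\otimes\theta)$ acts as $\ad e\otimes\theta$. It therefore suffices to take $V=\fG$, to let $\Sigma$ consist of the operators $\ad e$, and to let $V'$ be spanned by the first tensor factors of the values of $h$ on these elements.
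\end{proof}

\section{A triangular model algebra}

Denote the generators of $E$ by $\xi,\eta_0,\eta_1,\ldots$, and let $E'$ be the unital subalgebra generated by the $\eta_i$. Thus $E=E'\oplus\xi E'$. Let $\partial$ be the odd derivation given by $\partial(a+\xi b)=b$ for $a,b\in E'$. Put
\[
   C=E_0,\qquad \fd=\operatorname{span}_F\{\eta_i\partial\mid i\geq0\},\qquad D_0=\eta_0\partial.
\]
The algebra $C$ is commutative, the elements of $\fd$ are derivations of $C$, and $DD'=0$ for all $D,D'\in\fd$. In particular, $\fd C$ is contained in the subalgebra
\[
   C_0=\{f\in C\mid \fd f=\{0\}\}.
\]
Applying $DD'$ to a product $ff'$ gives $Df\,D'f'=-D'f\,Df'$. Hence, for $D_1,\ldots,D_k\in\fd$, the product
\begin{equation}\label{eq:bracket}
   \langle f_0,\ldots,f_k\rangle=(D_0f_0)(D_1f_1)\cdots(D_kf_k)\in C_0
\end{equation}
is alternating in $f_0,\ldots,f_k\in C$, and also in $D_1,\ldots,D_k$.

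Let $\fm=C^3$, with standard basis $e_1,e_2,e_3$, scalar product $a\cdot a'$ and Lie bracket $a\times a'$. Letting $\fd$ act on the coordinates, we form the Lie algebra
\[
   S=\fd\ltimes\fm.
\]
Note that $[S,S]\subseteq\fm$. Using the standard cocycle of a current algebra, we make $\hm=\fm\oplus Cc$, where $c$ is a symbol, into an $S$-module by
\[
   (D+a)(m+fc)=Dm+a\times m+\bigl(Df+(D_0a)\cdot m\bigr)c.
\]
The module axiom follows from $DD'=0$ for $D,D'\in\fd$ and from
\[
   (D_0a)\cdot(a'\times m)-(D_0a')\cdot(a\times m)=D_0(a\times a')\cdot m.
\]
The quotient $\hm/Cc$ is the ideal $\fm$ with the adjoint action of $S$.

Our model is the Lie algebra $\fg=S\ltimes\hm$, in which $\hm$ is an abelian ideal, together with its representation on $U=Fv\oplus\hm$ given by
\[
   (s,b)v=b,\qquad (s,b)m=sm\qquad(s\in S,\ b,m\in\hm).
\]
This representation is triangular for the flag $Cc\subset\hm\subset U$. As in $A_5$, the subalgebra $\fm\subset S$ acts nontrivially on the middle factor only.

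An \emph{evaluation} is a family $(\mathbf s,\mathbf b)=(s_x,b_x)_{x\in X}$ of elements of $\fg$. It makes $U$ an $R$-module. A function of one or two evaluations, with values in a vector space, is called \emph{polynomial} if it involves finitely many variables and its restriction to every finite-dimensional $F$-subspace is polynomial. For a polynomial function $\rho$ of $\mathbf s$, define
\[
   d\rho(\mathbf s,\mathbf b)=\frac{d}{d\lambda}\Big|_{\lambda=0}\rho(\mathbf s+\lambda\overline{\mathbf b}),
\]
where $\overline{\mathbf b}$ is the family of $\fm$-components of $\mathbf b$. Thus $d$ does not differentiate the $\fd$-components of $\mathbf s$.

For $u\in L$, let $\underline u=u(\mathbf s)$ be its value in $S$. The algebra $\fg/Cc$ is the subalgebra $S+\lambda\fm$ of $S\otimes F[\lambda]/(\lambda^2)$. Consequently,
\begin{equation}\label{eq:tangent}
   uv\equiv d\underline u\pmod{Cc}\qquad\text{for all }u\in L.
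\end{equation}

A \emph{block} is a sequence $Z=(x_1,\ldots,x_6)$ of six distinct variables. Put $u_i=[x_{2i-1},x_{2i}]$ for $i=1,2,3$, and
\[
   z(Z)=-\frac12\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,u_{\sigma(1)}u_{\sigma(2)}u_{\sigma(3)},
   \qquad
   \psi(Z)=\det(\underline u_1,\underline u_2,\underline u_3)\in C.
\]

\begin{lemma}\label{lem:scalars}
The polynomial $z=z(Z)$ acts on $\hm/Cc$ as multiplication by $\psi=\psi(Z)$. If $y$ is another variable and $D$ is the $\fd$-component of $s_y$, then $[y,z]$ acts on $\hm/Cc$ as multiplication by $D\psi$.
\end{lemma}

\begin{proof}
The standard polynomial of degree three in $\ad\underline u_1,\ad\underline u_2,\ad\underline u_3$ is $C$-trilinear and alternating in the $\underline u_i\in\fm$. At $(e_1,e_2,e_3)$ it equals $\sum_i(\ad e_i)^2=-2$. This proves the first assertion. For the second, write $s_y=D+a$. The operator $\ad a$ is $C$-linear, and $D(\psi m)-\psi Dm=(D\psi)m$.
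\end{proof}

The next lemma provides the two radical entries. For $r\in R$ and $u\in[L,L]$, set
\[
   p(r,u)=r*u-ur,\qquad q(r,u)=r*u-ru.
\]

\begin{lemma}\label{lem:entries}
Let $u\in[L,L]$.
\begin{enumerate}
\item Suppose that $r$ acts on $\hm/Cc$ as multiplication by a polynomial function $\rho(\mathbf s)\in C$. Then
\[
   q(r,u)\hm\subseteq Cc\qquad\text{and}\qquad q(r,u)v\equiv(d\rho)\underline u\pmod{Cc}.
\]
\item If $z=z(Z)$ and $\psi=\psi(Z)$, then
\[
   p(z,u)(m+fc)=(D_0\psi)(\underline u\cdot m)c\qquad(m\in\fm,\ f\in C).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The value of $r*u$ in $S$ is $\rho\underline u$. Hence both $r*u$ and $ru$ act on $\hm/Cc$ as $\rho\ad\underline u$. By \eqref{eq:tangent}, modulo $Cc$ we have
\[
   q(r,u)v\equiv d(\rho\underline u)-\rho\,d\underline u=(d\rho)\underline u.
\]

(2) Elements of $\fm\subset S$ annihilate $Cc$. Therefore
\begin{align*}
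   (z*u)(m+fc)&=\psi\underline u\times m+\bigl(D_0(\psi\underline u)\cdot m\bigr)c,\\
   uz(m+fc)&=\psi\underline u\times m+\bigl(\psi(D_0\underline u)\cdot m\bigr)c,
\end{align*}
and it remains to subtract.
\end{proof}

Fix pairwise disjoint blocks $Z_0,Z_1,\ldots$ and further variables $y_1,y_2,\ldots$. We leave infinitely many variables unused. Write
\[
   z_l=z(Z_l),\qquad \psi_l=\psi(Z_l),\qquad t_l=[y_l,z_l].
\]
For $l\geq1$, the derivation $D_l$ in \eqref{eq:bracket} will always be the $\fd$-component of $s_{y_l}$. Let $u_1,u_2,u_3$ be the three commutators of the block $Z_1$, and put $u=u_1$ and $u'=[u_2,u_3]$. Then $\underline u\cdot\underline u'=\psi_1$. For $k\geq2$ define
\begin{equation}\label{eq:gk}
   g_k=y_1\,p(z_0,u)\,t_2\cdots t_{k-1}\,q(t_k,u').
\end{equation}
This polynomial is multilinear in $Z_0,\ldots,Z_k,y_1,\ldots,y_k$. Let $\tau_{lk}$ be the substitution that interchanges the blocks $Z_l$ and $Z_k$.

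\begin{proposition}\label{prop:corner}
For every evaluation, $g_k\hm=\{0\}$ and
\[
   g_kv=\langle\psi_0,\ldots,\psi_{k-1},d\psi_k\rangle c.
\]
Moreover,
\[
   \Bigl(g_k-\sum_{l=0}^{k-1}\tau_{lk}g_k\Bigr)v=\bigl(d\langle\psi_0,\ldots,\psi_k\rangle\bigr)c.
\]
\end{proposition}

\begin{proof}
The factor $q(t_k,u')$ maps $\hm$ into the submodule $Cc$, which is annihilated by $p(z_0,u)$. Thus $g_k\hm=\{0\}$. By Lemmas~\ref{lem:scalars} and~\ref{lem:entries},
\[
   t_2\cdots t_{k-1}q(t_k,u')v\equiv\gamma\underline u'\pmod{Cc},
   \qquad
   \gamma=(D_2\psi_2)\cdots(D_{k-1}\psi_{k-1})\,D_k(d\psi_k).
\]
The factor $p(z_0,u)$ sends this vector to $(D_0\psi_0)\gamma\psi_1c$. Since $(D_0\psi_0)\gamma\in C_0$, the factor $y_1$ then replaces $\psi_1$ by $D_1\psi_1$. This proves the first formula.

Because \eqref{eq:bracket} is alternating, that formula gives
\[
   (\tau_{lk}g_k)v=-\langle\psi_0,\ldots,\psi_{l-1},d\psi_l,\psi_{l+1},\ldots,\psi_k\rangle c.
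\]
The second formula is now the Leibniz rule.
\end{proof}

\section{Exact corner values and the detector ideal}

Consider the following weak $T$-ideals, where the conditions are imposed for all evaluations:
\[
   \cP=\{g\in R\mid g\hm=\{0\},\ gv\in C_0c\},
   \qquad
   \cP'=\{f\in R\mid f\hm\subseteq Cc\}.
\]
Their elements have no constant term, as the zero evaluation shows. For $g\in\cP$, define the $C_0$-valued function $\omega(g)$ by $gv=\omega(g)c$. For $f\in\cP'$, let $\omega'(f)$ be the $\fm$-component of $fv$. For every variable $x$ we have $xU\subseteq\hm$ and $xC_0c=\{0\}$. Hence
\[
   \omega(xg)=\omega(gx)=0,\qquad \omega'(fx)=0,\qquad \omega'(xf)=[s_x,\omega'(f)].
\]

By \eqref{eq:flat}, there is a linear map $\Omega$ from $\cP'\cP$ to the $\fm$-valued functions of two independent evaluations such that
\[
   \Omega(fg)(\mathbf s,\mathbf b;\mathbf s',\mathbf b')
   =\omega(g)(\mathbf s,\mathbf b)\;\omega'(f)(\mathbf s',\mathbf b')
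   \qquad(f\in\cP',\ g\in\cP).
\]
Since $\omega(g)$ takes values in $C_0$, we obtain
\begin{equation}\label{eq:omega}
   \Omega(Hx)=0,\qquad\Omega(xH)=[s'_x,\Omega(H)]\qquad(H\in\cP'\cP,\ x\in X).
\end{equation}

\begin{definition}
An element $H\in\cP'\cP$ is \emph{exact} if there exists an $\fm$-valued polynomial function $\Psi(\mathbf s;\mathbf s',\mathbf b')$ such that
\[
   \Omega(H)=d\Psi\qquad\text{and}\qquad\Psi=0\ \text{ whenever all }s_x\text{ lie in }\fd.
\]
Here $d$ acts on the argument $\mathbf s$ only. We denote the space of exact elements by $\cE$.
\end{definition}

The primitive $\Psi$ is unique. Indeed, split $\mathbf s=\mathbf D+\mathbf a$ into its $\fd$- and $\fm$-components. The polynomial $\lambda\mapsto\Psi(\mathbf D+\lambda\mathbf a;\mathbf s',\mathbf b')$ vanishes at $0$, and its derivative is determined by $\Omega(H)$. We may therefore restrict $\Psi$ to the diagonal and define
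\[
   \Phi(H)(\mathbf s,\mathbf b)=\Psi(\mathbf s;\mathbf s,\mathbf b),
   \qquad
   \cQ=\{H\in\cE\mid\Phi(H)=0\}.
\]
We call $\cQ$ the \emph{detector ideal}.

\begin{lemma}\label{lem:ideal}
The spaces $\cE$ and $\cQ$ are weak $T$-ideals, $\Phi$ commutes with Lie substitutions, and $R/\cQ$ is a PI-algebra.
\end{lemma}

\begin{proof}
Let $H\in\cE$ have primitive $\Psi$. By \eqref{eq:omega}, $Hx$ has primitive $0$ and $xH$ has primitive $[s'_x,\Psi]$. Thus $\cE$ and $\cQ$ are two-sided ideals.

Let $\sigma$ be a Lie substitution. For an evaluation $(\mathbf s,\mathbf b)$, let $\sigma^*(\mathbf s,\mathbf b)$ be the evaluation that sends $x$ to the value of $\sigma(x)$ in $\fg$. Its $S$-components form a family $\sigma^*\mathbf s$ that depends only on $\mathbf s$. The definition of $\Omega$ on products gives
\[
   \Omega(\sigma H)(\mathbf s,\mathbf b;\mathbf s',\mathbf b')
   =\Omega(H)\bigl(\sigma^*(\mathbf s,\mathbf b);\sigma^*(\mathbf s',\mathbf b')\bigr).
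\]
By \eqref{eq:tangent} and the chain rule, the right-hand side equals $d\Psi^\sigma$, where
\[
   \Psi^\sigma(\mathbf s;\mathbf s',\mathbf b')=\Psi\bigl(\sigma^*\mathbf s;\sigma^*(\mathbf s',\mathbf b')\bigr).
\]
As $\fd$ is a subalgebra of $S$, the function $\Psi^\sigma$ vanishes when all $s_x$ lie in $\fd$. Hence $\sigma H\in\cE$ and $\Phi(\sigma H)=\Phi(H)\circ\sigma^*$. In particular, $\sigma\cQ\subseteq\cQ$.

Finally, the action of $S$ on $\fm=C^3$ is the restriction of an action on $E^3$ by endomorphisms of a free right $E'$-module of rank $6$. In the same way, its action on $Cc$ comes from a free module of rank $2$. Let $\mathcal T\subset R$ be the ideal of ordinary identities of $M_6(E')$. It is nonzero by Theorem~\ref{thm:regev}, and
\[
   \mathcal TU\subseteq\hm,\qquad\mathcal T\hm\subseteq Cc,\qquad\mathcal T\,Cc=\{0\}.
\]
Thus $\mathcal T\subseteq\cP'$ and $\mathcal T^3\subseteq\ker\omega$. It follows that $\mathcal T^4\subseteq\cQ$, and so $R/\cQ$ is PI.
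\end{proof}

We now exhibit the relations that rule out a finite-dimensional model. Take a new block $Z_*$ and the commutator $u_*$ of two more new variables. Put $\psi_*=\psi(Z_*)$ and $q_*=q(z(Z_*),u_*)$. For $2\leq k\leq n$ define
\begin{equation}\label{eq:fnk}
   f_{n,k}=t_n\cdots t_{k+1}\,q_*\,g_k,
   \qquad
   H_{n,k}=f_{n,k}-\sum_{l=0}^{k-1}\tau_{lk}f_{n,k}.
\end{equation}
For fixed $n$, all these polynomials are multilinear in the same variables.

\begin{lemma}\label{lem:relations}
For every $n\geq2$ the following statements hold.
\begin{enumerate}
\item $H_{n,k}\equiv H_{n,n}\pmod{\cQ}$ for $2\leq k\leq n$.
\item Modulo $\cQ$, the polynomial $H_{n,n}$ is alternating in the blocks $Z_0,\ldots,Z_n$, and also in the variables $y_1,\ldots,y_n$.
\item $H_{n,n}\notin\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:scalars} and~\ref{lem:entries}, the polynomial $f=t_n\cdots t_{k+1}q_*$ lies in $\cP'$ and
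\[
   \omega'(f)=(D_{k+1}\psi_{k+1})\cdots(D_n\psi_n)\,(d\psi_*)\underline u_*.
\]
Proposition~\ref{prop:corner} shows that $H_{n,k}\in\cP'\cP$ and that $\Omega(H_{n,k})=d\Psi$, where
\[
   \Psi(\mathbf s;\mathbf s',\mathbf b')=\langle\psi_0,\ldots,\psi_k\rangle(\mathbf s)\;\omega'(f)(\mathbf s',\mathbf b').
\]
If all $s_x$ lie in $\fd$, then $\psi_0=0$ and $\Psi=0$. Hence $H_{n,k}$ is exact and
\begin{equation}\label{eq:Phi}
   \Phi(H_{n,k})=\langle\psi_0,\ldots,\psi_n\rangle\,(d\psi_*)\underline u_*.
\end{equation}
This function does not depend on $k$, and it is alternating in the blocks and in the variables $y_l$. This proves (1) and (2).

For (3), observe that $\psi(Z)=a$ when the $S$-components of $Z$ are $(ae_2,e_3,e_3,e_1,e_1,e_2)$ with $a\in C$. Use these values with $a=\xi\eta_{n+1+l}$ for $Z_l$ and with $a=1$ for $Z_*$. Take $s_{y_l}=\eta_l\partial$ and $\underline u_*=e_2\times e_3$. Finally, take $b_x=e_2$ for the first variable of $Z_*$ and $b_x=0$ otherwise, so that $d\psi_*=1$. Then \eqref{eq:Phi} has the nonzero value $\bigl(\prod_{l=0}^n\eta_l\eta_{n+1+l}\bigr)e_1$.
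\end{proof}

The following theorem is the core of the paper. Its proof uses the linear dependence of powers of a matrix, which is a classical obstruction to representability; compare \cite{BBL}.

\begin{theorem}\label{thm:nomodel}
The weak $T$-ideal $\cQ$ has no finite-dimensional model.
\end{theorem}

\begin{proof}
Suppose that $(V,\Sigma,V')$ is a model over $K$. Put
\[
   m=(\dim_KV)^2,\qquad N=2m+2,\qquad n=|\Sigma|^6(N+1).
\]
By Lemma~\ref{lem:relations}(3), there exist a $\Sigma$-evaluation and a vector $w\in V'$ such that $H_{n,n}(w\otimes1)\neq0$. At least $N+1$ of the blocks $Z_0,\ldots,Z_n$ receive the same sequence of six members of $\Sigma$. At least $N$ of the variables $y_1,\ldots,y_n$ receive the same member. By Lemma~\ref{lem:relations}(2), after permuting the values we may assume that these are $Z_0,\ldots,Z_N$ and $y_1,\ldots,y_N$. We keep this evaluation fixed.

Interchanging two variables that receive the same member of $\Sigma$ only interchanges two Grassmann monomials in \eqref{eq:value}. It therefore multiplies the value of a multilinear polynomial by $1$ if that member is even, and by $-1$ if it is odd. Since $H_{n,n}(w\otimes1)\neq0$, Lemma~\ref{lem:relations}(2) implies that each of $y_1,\ldots,y_N$ is odd and that each of $Z_0,\ldots,Z_N$ has odd total parity.

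Let $2\leq k\leq N$. By the preceding paragraph, $\tau_{lk}f_{n,k}$ and $-f_{n,k}$ have the same value for $l<k$. Hence $H_{n,k}$ has the same value as $(k+1)f_{n,k}$, and Lemma~\ref{lem:relations}(1) gives
\begin{equation}\label{eq:kplus1}
   (k+1)\,f_{n,k}(w\otimes1)=H_{n,n}(w\otimes1)\neq0.
\end{equation}

For $2\leq l\leq N$, let $\Theta_l$ be the product of the Grassmann monomials assigned to $y_l$ and to $Z_l$, in this order. It is even, hence central. The value of $t_l$ is $\mathsf t\otimes\Theta_l$, and the value of $q(t_l,u')$ is $\mathsf q\otimes\Theta_l\Theta'$, where $\mathsf t$, $\mathsf q$ and $\Theta'$ do not depend on $l$. Let $\mathsf a\otimes\Theta''$ and $\mathsf b\otimes\Theta'''$ be the values of $t_n\cdots t_{N+1}$ and $q_*y_1p(z_0,u)$, respectively. By \eqref{eq:gk} and \eqref{eq:fnk}, the value of $f_{n,k}$ is
\[
   \mathsf a\,\mathsf t^{N-k}\,\mathsf b\,\mathsf t^{k-2}\,\mathsf q\otimes\Theta''\Theta'''\Theta'\,\Theta_2\cdots\Theta_N.
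\]
The Grassmann factor does not depend on $k$. By \eqref{eq:kplus1}, there exists a nonzero $w_0\in V$ such that
\begin{equation}\label{eq:harmonic}
   \mathsf a\,\mathsf t^{N-k}\,\mathsf b\,\mathsf t^{k-2}\,\mathsf qw=\frac{w_0}{k+1}\qquad(2\leq k\leq N).
\end{equation}

Since $\dim_K\End_KV=m$, there exist $\beta_0,\ldots,\beta_m\in K$, not all zero, with
\[
   \sum_{j=0}^m\beta_j\,\mathsf t^{m-j}\,\mathsf b\,\mathsf t^{j}=0.
\]
For $0\leq i\leq m$, multiply this equality on the left by $\mathsf a\mathsf t^{m-i}$ and apply it to $\mathsf t^i\mathsf qw$. Using \eqref{eq:harmonic} with $k=i+j+2$, we obtain
\[
   \sum_{j=0}^m\frac{\beta_j}{i+j+3}=0\qquad(0\leq i\leq m).
\]
The rational matrix $\bigl(1/(i+j+3)\bigr)_{0\leq i,j\leq m}$ is nonsingular, being the Gram matrix of $x,x^2,\ldots,x^{m+1}$ in $L^2[0,1]$. Hence all $\beta_j$ vanish, a contradiction.
\end{proof}

\section{Lie and Jordan algebras without finite-dimensional models}

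It remains to turn weak identities into ordinary ones. We do so with a second triangular algebra, whose corner is again reached by a product of two radical entries.

\begin{proposition}\label{prop:transfer}
Let $\cQ$ be a weak $T$-ideal such that $R/\cQ$ is a PI-algebra. There exist a Lie subalgebra $\fL$ of a unital associative PI-algebra $W$ and a multilinear Lie polynomial of the form $h=r*[x,x']$ such that, for every $g\in R$ having no variable in common with $h$,
\[
   g\in\cQ\iff g*h\in\Id(\fL).
\]
\end{proposition}

\begin{proof}
Let $B=R/\cQ$ and let $L_B$ be the image of $L$ in $B$. By Theorem~\ref{thm:regev}, the algebras $B\otimes B^{\mathrm{op}}$ and $M_3(F)$ satisfy a common nonzero multilinear identity $\pi$, of some degree $\nu\geq2$. Embed $\mathfrak{sl}_2(F)$ in $M_\nu(F)$ by its irreducible representation of dimension $\nu$. Let $\fL$ be the Lie subalgebra of the PI-algebra $W=M_{\nu+2}(B)$ formed by the block matrices
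\[
   \begin{pmatrix} l&\alpha&\beta\\ 0&a&\gamma\\ 0&0&0\end{pmatrix},
   \qquad l\in L_B,\quad a\in\mathfrak{sl}_2(F),\quad\alpha\in B^{1\times\nu},\quad\gamma\in F^{\nu\times1},\quad\beta\in B.
\]
The matrices with $l=0$ and $a=0$ form an ideal $\mathfrak n$, and $\fL/\mathfrak n\cong L_B\oplus\mathfrak{sl}_2(F)$. The space $[\mathfrak n,\mathfrak n]$ lies in the upper right corner, which we identify with $B$. Under the adjoint action, the displayed matrix acts on this corner as left multiplication by $l$.

The algebra $M_\nu(F)$ has no nonzero identity of degree less than $2\nu$, and it is spanned by nonempty products of elements of $\mathfrak{sl}_2(F)$. Substituting suitable multilinear monomials in disjoint variables into $\pi$, we obtain a multilinear $r_0\in R$ that has a nonzero value on $\mathfrak{sl}_2(F)\subset M_\nu(F)$. By the choice of $\pi$, all values of $r_0*x$ on $\fL$ lie in $\mathfrak n$. Let $r_0'$ be a copy of $r_0$ in new variables, let $x,x',x''$ be three further variables, and put
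\[
   r=(r_0'*x'')\,r_0,\qquad h=r*[x,x']=\bigl[r_0'*x'',\ r_0*[x,x']\bigr].
\]
All values of $h$ lie in the corner.

We claim that their span contains $1\in B$. Evaluate $x$ and the variables of $r_0$ and $r_0'$ in $\mathfrak{sl}_2(F)$, the variable $x'$ in the columns $F^{\nu\times1}$, and $x''$ in the rows $F^{1\times\nu}$. By the Leibniz rule, the resulting values of $r_0*[x,x']$ span an $\mathfrak{sl}_2(F)$-submodule of the space of columns. It is nonzero, hence it is the whole space. The rows form the dual module, which is isomorphic to the module of columns, so the values of $r_0'*x''$ span $F^{1\times\nu}$. The bracket of a row $\alpha$ and a column $\gamma$ is the corner element $\alpha\gamma$, and the claim follows.

Thus $g*h$ is an identity of $\fL$ if and only if $g$ vanishes in $B$ for all values of its variables in $L_B$. Since $\cQ$ is a weak $T$-ideal, this is equivalent to $g\in\cQ$.
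\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ideal}, Proposition~\ref{prop:transfer} applies to the detector ideal $\cQ$ and gives a special Lie algebra $\fL$. If $\Id(\fL)=\Id(G(\fG))$ for a finite-dimensional $\fG$, then $\cQ$ has a finite-dimensional model by Lemma~\ref{lem:model}. This contradicts Theorem~\ref{thm:nomodel}.
\end{proof}

For Jordan algebras we use the well-known fact that odd Grassmann coefficients convert anticommutators into commutators.

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
Let $\fL\subseteq W$ and $r$ be given by Proposition~\ref{prop:transfer} for the detector ideal $\cQ$. Consider the PI-algebra $(W\otimes E)[\varepsilon,\varepsilon^{-1}]$ with the Jordan product $a\circ b=ab+ba$, and its subspaces
\[
   J_{-1}=\varepsilon^{-1}(1\otimes E_1),\qquad
   J_1=\varepsilon(\fL\otimes E_1),\qquad
   J_2=\varepsilon^2(\fL\otimes E_0),
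\]
\[
   I=\varepsilon^3(W\otimes E_1)[\varepsilon]+\varepsilon^4(W\otimes E_0)[\varepsilon].
\]
Since $(1\otimes E_1)\circ(W\otimes E_1)=\{0\}$, the sum of these four subspaces is a Jordan subalgebra in which $I$ is an ideal. Let $J=J_{-1}\oplus J_1\oplus J_2$ be the quotient. Its only nonzero products are, up to the order of the factors,
\[
   \varepsilon(a\otimes\theta)\circ\varepsilon(a'\otimes\theta')=\varepsilon^2([a,a']\otimes\theta\theta'),
   \qquad
   \varepsilon^{-1}(1\otimes\eta)\circ\varepsilon^2(a\otimes\zeta)=2\varepsilon(a\otimes\eta\zeta).
\]
In particular, $J^2\subseteq J_1+J_2$, $(J^2)^2\subseteq J_2$ and $J_2^2=\{0\}$. Thus $J$ is solvable.

For a multilinear $g\in R$, let $g^J$ be the operator obtained by replacing each variable $x$ with the operator $b\mapsto x^{(2)}\circ(x^{(1)}\circ b)$, where $x^{(1)}$ and $x^{(2)}$ are two Jordan variables. On $J_1$, this last operator depends only on the $J_1$-component of $x^{(1)}$ and the $J_{-1}$-component of $x^{(2)}$. If these are $\varepsilon(a\otimes\theta)$ and $\varepsilon^{-1}(1\otimes\eta)$, it acts on $J_1$ as $2\ad a\otimes\eta\theta$. Let
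\[
   h'=x_5\circ\bigl((x_1\circ x_2)\circ(x_3\circ x_4)\bigr)
\]
be a polynomial in five more variables. Its values on $J$ are linear combinations of elements $\varepsilon([a,a']\otimes\theta)$ with $a,a'\in\fL$. Every pair $a,a'$ occurs, with $\theta$ a product of any three distinct generators of $E$. Consequently, for a multilinear $g$ having no variable in common with $r*[x,x']$,
\[
   g^Jr^Jh'\in\Id(J)\iff(gr)*[x,x']\in\Id(\fL)\iff g\in\cQ.
\]

Suppose that $\Id(J)=\Id(G(\mathfrak J))$, where $\mathfrak J$ has a finite homogeneous basis over $K$. We argue as in Lemma~\ref{lem:model}. Take $V=\mathfrak J$. Let $\Sigma$ consist of the operators $w\mapsto e'(ew)$, where $e$ and $e'$ are basis elements, with parity the sum of their parities. Let $V'$ be spanned by the first tensor factors of the values of $r^Jh'$. Then $(V,\Sigma,V')$ is a finite-dimensional model of $\cQ$, which contradicts Theorem~\ref{thm:nomodel}.
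\end{proof}

We record two consequences of Theorem~\ref{thm:main}. The second applies, in particular, to the finitely generated superalgebras provided by the theorem of Vais.

\begin{corollary}
Let $\fL$ be the Lie algebra of Theorem~\ref{thm:main}.
\begin{enumerate}
\item The variety generated by $\fL$ is contained in the variety generated by the Grassmann envelope of a finite-dimensional Lie superalgebra. Hence the class of varieties generated by such envelopes is not closed under taking subvarieties.
\item If $\mathfrak H$ is a Lie superalgebra over $F$ with $\Id(G(\mathfrak H))=\Id(\fL)$, then $\mathfrak H$ does not embed in $\mathfrak{gl}(p|q;K)$ for any $p,q$ and any field extension $K$ of $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Kemer's theorem, $W$ is PI-equivalent to $G(A)$ for a finite-dimensional associative superalgebra $A$. Hence $\fL$ satisfies all Lie identities of $G(A)$. As a Lie algebra, $G(A)$ is the Grassmann envelope of $A$ equipped with the supercommutator.

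(2) Otherwise, the $K$-span $\fG$ of the image of $\mathfrak H$ is finite-dimensional, and $G(\fG)$ has the same multilinear identities over $F$ as $G(\mathfrak H)$. In characteristic zero these determine all identities, so we contradict Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Kemer also proved that every finitely generated associative PI-algebra is PI-equivalent to a finite-dimensional algebra. We do not decide whether every finitely generated special Lie algebra is PI-equivalent to a Lie algebra of finite dimension over an extension field. Our argument needs the alternating products \eqref{eq:bracket} to be nonzero for every $k$, and this requires infinitely many derivations.
\end{remark}

\end{document}
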